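# Certifying Turán's Theorem for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extremal theorems such as Turán's remain true in $G_{n,p}$ down to the 2-density threshold. We ask when they can be verified efficiently. For $p=n^{-\alpha}$ and every local optimization problem, we determine what the sum-of-squares hierarchy can certify. Apart from countably many $\alpha$, and to any fixed accuracy, level $n^{\zeta}$ (for small $\zeta>0$) does no better than a constant-level linear program that only counts small subgraphs. Their common value is the optimum over invariant random labelings of the Shelah–Spencer graph. It follows that the triangle is the only strictly 2-balanced graph whose Turán theorem can be certified in this way down to its true exponent. The critical density is $n^{-1/3}$ both for $K_4$ and for stability in Mantel's Theorem.

## 1. Introduction

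Let $\mathrm{ex}(G,H)$ be the largest number of edges in an $H$-free subgraph of $G$. For $H$ containing a cycle, put $\pi(H)=1-1/(\chi(H)-1)$ and
$$m_2(H)=\max\{(e(J)-1)/(v(J)-2):J\subseteq H,\ v(J)\ge3\}.$$
Conlon and Gowers [6] and Schacht [22] proved that $G=G_{n,p}$ satisfies
$$\mathrm{ex}(G,H)=(\pi(H)+o(1))\,e(G)\quad\text{w.h.p.}\tag{1}$$
whenever $p\gg n^{-1/m_2(H)}$. For cliques, DeMarco and Kahn [9, 10] identified the extremal subgraphs at the cost of a logarithmic factor. Our concern is whether, given $G$, one can *verify* such a statement.

For triangles, (1) follows from a short count due to Frankl and Rödl [11]. The corresponding stability theorem of Kohayakawa, Łuczak and Rödl [16] is much harder, and DeMarco and Kahn [9] ask whether it is really needed and discuss easier proofs. The general proofs of (1) take union bounds over exponentially many objects. Transference in the style of Green and Tao [12, 5] assumes only that small subgraphs occur with the right frequencies. That is easy to check, but it requires larger $p$. We show that this loss cannot be avoided within the sum-of-squares hierarchy: counting small subgraphs already achieves all that the hierarchy does.

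A *local problem* consists of a finite set of labels, finitely many forbidden labeled graphs, a graph $F$, and a real function $w$ on labelings of $F$. A labeling of the vertices and edges of a graph is *admissible* if it has no forbidden subgraph. We wish to maximize, over admissible labelings of $G$, the average of $w$ over the copies of $F$. Turán and Ramsey problems, max cut and independence ratio are examples.

A *solution of level $d$* assigns to each set $S$ of at most $d$ vertices a distribution $\nu_S$ on admissible labelings of $G[S]$, consistently under restriction. Choosing a random copy of $F$ then gives a distribution $\bar\nu_F$ on labelings of $F$, and the *value* of $\nu$ is the mean of $w$ under $\bar\nu_F$. The solution is *positive* if
$$\sum_{|S|,|T|\le d/2}\mathsf E_{\nu_{S\cup T}}[f_Sf_T]\ge0\tag{2}$$
for all real functions $f_S$ of the labels on $G[S]$.

Write $\mathrm{LP}_d(G)$ for the largest value of a solution of level $d$, and $\mathrm{SoS}_d(G)$ for the largest value of a positive one. These are the Sherali–Adams and sum-of-squares relaxations. They have size $n^{O(d)}$, and the true optimum is at most $\mathrm{SoS}_d\le\mathrm{LP}_d$. A positive solution of level $2d$ gives a pseudo-expectation of degree $d$ in the usual edge variables.

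For $\alpha\in(0,1)$ put $\delta(X)=\delta_\alpha(X)=v(X)-\alpha e(X)$. An induced subgraph $A$ of $B$ is *closed*, written $A\le B$, if $\delta(Y)>\delta(A)$ whenever $A\subsetneq Y\subseteq B$. Let $\mathcal K_\alpha$ be the class of finite graphs $B$ with $\emptyset\le B$.

An *$\alpha$-law* assigns to each $B\in\mathcal K_\alpha$ a distribution $\mu_B$ on admissible labelings of $B$. The assignment must respect isomorphisms, and $\mu_B$ must restrict to $\mu_A$ whenever $A\le B$. Set
$$\mathrm{val}(\alpha)=\max\{\mathsf E_{\mu_F}w:\mu\text{ an $\alpha$-law}\},$$
with $\max\emptyset=-\infty$. Notice that this definition involves no positivity condition.

**Theorem 1.1.** *Fix a local problem with $F\in\mathcal K_\alpha$, and let $p=n^{-\alpha+o(1)}$.*

(a) *If $c>\mathrm{val}(\alpha)$, there is a $d$ such that w.h.p. $\mathrm{LP}_d(G)<c$.*

(b) *If $c<\mathrm{val}(\beta)$ for some $\beta<\alpha$, there is a $\zeta>0$ such that w.h.p. $\mathrm{SoS}_{n^\zeta}(G)>c$.*

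For $\beta<\alpha$, a $\beta$-law restricts to an $\alpha$-law. So $\mathrm{val}$ is nondecreasing, and (a) and (b) match for all but countably many $\alpha$.

For the Turán problem, the labels say which edges are kept, and $F=K_2$. Write $t_H(\alpha)$ for $\mathrm{val}(\alpha)$. Random colorings give $t_H\ge\pi(H)$. Let
$$\alpha(H)=\sup\{\alpha:t_H(\alpha)=\pi(H)\}\qquad(\sup\emptyset=0).$$
By Theorem 1.1, this is a critical exponent for every $H$. If $\alpha<\alpha(H)$, then (1) can be certified to any fixed accuracy in polynomial time. If $\alpha>\alpha(H)$, then sum-of-squares of polynomially large level is wrong by a constant fraction of the edges.

Recall that $H$ is *strictly 2-balanced* if only $J=H$ attains $m_2(H)$.

**Theorem 1.2.** *Let $H$ be strictly 2-balanced and contain a cycle. For all $\alpha<1/m_2(H)$ sufficiently close to $1/m_2(H)$,*
$$t_H(\alpha)=1-\frac1{e(H)-1}.$$
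*In particular, $\alpha(H)<1/m_2(H)$ unless $H=K_3$.*

**Theorem 1.3.** *We have $\alpha(K_3)=1/2$ and $\alpha(K_4)=1/3$. Moreover $\alpha(K_r)\ge1/(r-1)$ for all $r\ge 3$, and $\alpha(K_r)\le1.9/r$ for $r\ge1000$.*

The exponent at which (1) becomes true for $K_r$ is $2/(r+1)$. For $K_4$ and $3/8<\alpha<2/5$, the true answer is $2/3$ while the certifiable one is exactly $4/5$. The exponent $1/(r-1)$ is the one at which Kohayakawa, Rödl and Schacht [17] proved (1).

We turn to stability. For $\alpha<1/2$, a triangle-free subgraph with $(1/2-o(1))e(G)$ edges is nearly bipartite [16, 6], so it contains only an $o(1)$ fraction of the pentagons of $G$. This consequence of stability has a different critical exponent from Mantel's Theorem itself.

**Theorem 1.4.** *Consider solutions for triangle-free subgraphs of $G$, where $p=n^{-\alpha+o(1)}$.*

(a) *If $\alpha<1/3$ and $\varepsilon>0$, there are $d$ and $\eta>0$ such that w.h.p. every solution of level $d$ with edge density at least $1/2-\eta$ has pentagon density at most $\varepsilon$.*

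(b) *If $1/3<\alpha<1/2$, then for some $\zeta>0$ there is w.h.p. a positive solution of level $n^\zeta$ with edge density $1/2+o(1)$ and pentagon density $1/32+o(1)$.*

The closest earlier results concern random constraint satisfaction problems. Lower bounds go back to Grigoriev [13] and Schoenebeck [23], and culminate in the theorem of Kothari, Mori, O'Donnell and Witmer [19]. Our constructions borrow the use of pairwise independence and peeling from this line of work [3, 2, 19]. O'Donnell and Schramm [21] showed that constant-level linear programs certify max cut in polynomially dense random graphs and refute random constraint problems; see also [18]. Closures in $G_{n,n^{-\alpha}}$ were used for Sherali–Adams lower bounds by Chlamtáč and Manurangsi [4].

In our setting the constraints are copies of a graph. They are dependent and overlap heavily, and Theorem 1.1 assumes nothing about their structure. The function $\delta$ and the limit graph come from Shelah and Spencer [24], Hrushovski [14], and Baldwin and Shelah [1]. Lemma 2.3 is an analogue of the independence theorem of Jahel and Tsankov [15] for $\aleph_0$-categorical structures. We prove it directly.

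Section 2 lists the main lemmas and deduces the theorems. After some preliminaries in Section 3, the lemmas are proved in Sections 4–7. Section 8 contains further comments.

**Usage.** We write $G$ for $G_{n,p}$, always with $p=n^{-\alpha+o(1)}$. Vertex sets are identified with the subgraphs they induce. A *copy* is an injective homomorphism or its image, and need not be induced. Distances between distributions are in total variation. If $A$ is an induced subgraph of both $B$ and $B'$, then $B\oplus_AB'$ is obtained by gluing them along $A$, with no further identifications or edges.

## 2. Outline

The first two lemmas pass from solutions to laws and back.

**Lemma 2.1.** *For finite $\mathcal F\subseteq\mathcal K_\alpha$ and $\varepsilon>0$, there is a $d$ such that w.h.p. the following holds. For each solution $\nu$ of level $d$ there is an $\alpha$-law $\mu$ with $\|\bar\nu_F-\mu_F\|<\varepsilon$ for all $F\in\mathcal F$.*

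**Lemma 2.2.** *Let $\beta<\alpha$ and let $\mu$ be a $\beta$-law. For some $\zeta>0$ there is w.h.p. a positive solution $\nu$ of level $n^\zeta$ with $\|\bar\nu_F-\mu_F\|=o(1)$ for each fixed $F\in\mathcal K_\alpha$.*

Theorem 1.1 is immediate from these. The substance of Lemma 2.2 is that positivity comes for free, for the following reason.

There is a countable graph $M=M_\alpha$, a union of a chain $M_1\le M_2\le\cdots$ in $\mathcal K_\alpha$, with two properties (see Section 3).

- (M1) If $A\le M$ is finite and $A\le B\in\mathcal K_\alpha$, then $M$ contains a closed induced copy of $B$ extending $A$.
- (M2) Every isomorphism between finite closed subgraphs extends to an automorphism of $M$.

An $\alpha$-law thus defines an $\mathrm{Aut}(M)$-invariant random labeling of $M$. Let $\mathcal H$ be its real $L^2$ space. For finite $A\le M$, let $\mathcal H_A$ consist of the vectors fixed by every automorphism that fixes $A$ pointwise. Let $P_A$ be the orthogonal projection onto $\mathcal H_A$.

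The space $\mathcal H_A$ contains all functions of the labels on $A$, so $\bigcup_A\mathcal H_A$ is dense. By (M2), an isomorphism $A\to A'$ induces a unique isometry $\mathcal H_A\to\mathcal H_{A'}$, compatible with restriction to closed subsets. We may therefore speak of $\mathcal H_B$ for an abstract $B\in\mathcal K_\alpha$, with a subspace $\mathcal H_A$ for each $A\le B$.

**Lemma 2.3.** *If $X,Y\le M$ are finite, $f\in\mathcal H_X$ and $f'\in\mathcal H_Y$, then*
$$\langle f,f'\rangle=\langle P_{X\cap Y}f,P_{X\cap Y}f'\rangle.$$

The remaining theorems reduce to statements about laws.

**Lemma 2.4.**

(a) *If $H$ contains a cycle and $\alpha<1/m_2(H)$, then $t_H(\alpha)\le1-1/(e(H)-1)$.*

(b) *If $\alpha<1/(r-1)$, then $t_{K_r}(\alpha)\le1-1/(r-1)$.*

(c) *If $\alpha<1/3$, a triangle-free $\alpha$-law of edge density $1/2$ has pentagon density $0$.*

**Lemma 2.5.**

(a) *Let $H$ be as in Theorem 1.2. Then $t_H(\alpha)=1$ for $\alpha\ge1/m_2(H)$, and $t_H(\alpha)\ge1-1/(e(H)-1)$ for some $\alpha<1/m_2(H)$.*

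(b) *We have $t_{K_4}(\alpha)>2/3$ for $\alpha>1/3$, and $t_{K_4}(3/8)\ge4/5$.*

(c) *For $1/3<\alpha<1/2$ there is a triangle-free $\alpha$-law with edge density $1/2$ and pentagon density $1/32$.*

(d) *For $r\ge1000$ we have $t_{K_r}(1.9/r)\ge1-1/r$.*

Theorem 1.2 follows from the two parts (a) and monotonicity, since $e(H)>\chi(H)$ unless $H=K_3$. Theorem 1.3 follows from Lemma 2.4(b) and Lemma 2.5(a),(b),(d). Theorem 1.4(b) follows from Lemmas 2.5(c) and 2.2.

For Theorem 1.4(a), note that the laws form a compact set. By Lemma 2.4(b),(c), a law with edge density close to $1/2$ therefore has small pentagon density. Now apply Lemma 2.1. ∎

## 3. Preliminaries

The function $\delta$ is submodular: $\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$. The following standard consequences will be used freely.

**Proposition 3.1.**

(i) *If $A\le B$ and $Y\subseteq B$, then $A\cap Y\le Y$.*

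(ii) *The relation $\le$ is transitive, and intersections of closed sets are closed.*

(iii) *Among the supersets of $S$ in $B$ that minimize $\delta$ there is a largest. It is the smallest closed superset of $S$, called its closure.*

(iv) *If $A\le B$, then $B'\le B\oplus_AB'$.*

*Proof.* For $A\cap Y\subsetneq W\subseteq Y$ we have $\delta(W)-\delta(A\cap Y)\ge\delta(A\cup W)-\delta(A)>0$, giving (i). If $A\le B\le C$ and $A\subsetneq Y\subseteq C$, then $\delta(Y)\ge\delta(Y\cap B)\ge\delta(A)$ with one inequality strict. Together with (i), this gives (ii).

A union of minimizers is a minimizer, and the largest one is closed. By (i) it lies in every closed superset of $S$. This is (iii). For (iv), if $B'\subsetneq Y$ then $\delta(Y)-\delta(B')=\delta(Y\cap B)-\delta(A)>0$. ∎

To build $M$, repeatedly take $M_{i+1}=M_i\oplus_AB$, arranging that every pair $(A,B)$ in (M1) is eventually treated. Property (M2) follows by back-and-forth.

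We need only two facts about $G$.

**Proposition 3.2.** *Let $A\le B\in\mathcal K_\alpha$. W.h.p. $G$ has $(1+o(1))n^{v(B)}p^{e(B)}$ copies of $B$, and the restriction to $A$ of a uniformly random copy of $B$ is within $o(1)$ of a uniformly random copy of $A$.*

*Proof.* For an injection $\varphi:V(A)\to V(G)$, let $N_\varphi$ count its injective extensions to $V(B)$ that map $E(B)\setminus E(A)$ into $G$. This is independent of whether $\varphi$ is a copy of $A$. Its mean is $m\sim n^{v(B)-v(A)}p^{e(B)-e(A)}$. Grouping pairs of extensions by their overlap gives
$$\mathrm{Var}(N_\varphi)/m^2\le\sum_{A\subsetneq Y\subseteq B}n^{\delta(A)-\delta(Y)+o(1)}+o(1)=o(1).$$
The case $A=\emptyset$ is the first assertion. In general, the sum of $|N_\varphi-m|$ over copies $\varphi$ of $A$ has expectation $o(mn^{v(A)}p^{e(A)})$. Markov's inequality gives the second assertion. ∎

**Proposition 3.3.** *For $\beta<\alpha$ there are $\xi,\eta>0$ such that w.h.p. $\delta_\beta(Y)\ge\eta|Y|$ for all $Y\subseteq V(G)$ with $|Y|\le n^\xi$.*

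*Proof.* Choose $\beta'$ and $\xi>0$ with $\beta<\beta'<\alpha-\xi$. The probability that some $k$-set spans at least $k/\beta'$ edges is at most $(n(2kp)^{1/\beta'})^k$. The sum of this over $1\le k\le n^\xi$ is $o(1)$. Take $\eta=1-\beta/\beta'$. ∎

## 4. Proof of Lemma 2.3

We begin with the free case. If $A\le B$ and $A\le B'$, then in $B\oplus_AB'$,
$$\langle f,f'\rangle=\langle P_Af,f'\rangle\qquad(f\in\mathcal H_B,\ f'\in\mathcal H_{B'}).\tag{3}$$

Regard $B$ as closed in $M$. For large $i$, use (M1) to choose a copy $B_i$ of $B$ over $A$ such that $M_i\cup B_i=M_i\oplus_AB$ is closed. Let $f_i\in\mathcal H_{B_i}$ correspond to $f$. Since $f_i$ is the image of $f$ under an automorphism fixing $A$, we have $P_Af_i=P_Af$.

Take a finite closed $D\supseteq A$ and $u\in\mathcal H_D$. For large $i$ the set $D\cup B_i$ is a closed copy of $D\oplus_AB$. So $\langle f_i,u\rangle$ is eventually constant, and equals the inner product computed in $D\oplus_AB$. This value is unchanged if $u$ is moved by an automorphism fixing $A$.

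Hence $f_i$ converges weakly to a vector of $\mathcal H_A$, which must be $P_Af$. Taking $D$ to be a copy of $B'$ proves (3).

Now let $X,Y$ be closed in some $Z\in\mathcal K_\alpha$, and put $C=X\cap Y$. The idea is to chain together many copies of $Z$, until the two ends of the chain are free over $C$.

Take copies $Z_1,\dots,Z_{2k}$ of $Z$. Glue $Z_i$ to $Z_{i+1}$ along $Y$ for odd $i$, and along $X$ for even $i$. Let $S_i=Z_i\cap Z_{i+1}$ for $0<i<2k$. Let $S_0$ and $S_{2k}$ be the copies of $X$ in $Z_1$ and $Z_{2k}$. Thus $S_{i-1}\cap S_i=C$ for each $i$. Put
$$W_0=S_0,\qquad W_i=W_{i-1}\oplus_{S_{i-1}}Z_i,\qquad W=W_{2k}.$$
By Proposition 3.1, $W\in\mathcal K_\alpha$ and all the sets just named are closed in $W$.

**Claim.** *For large $k$, the set $S_0\cup S_{2k}=S_0\oplus_CS_{2k}$ is closed in $W$.*

Let $D$ be its closure. Then
$$2v(X)\ge\delta(D)=\delta(S_0)+\sum_{i=1}^{2k}\big[\delta(D\cap Z_i)-\delta(D\cap S_{i-1})\big].$$
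By Proposition 3.1(i), the $i$th bracket is positive unless $D\cap Z_i\subseteq S_{i-1}$. A positive bracket is at least a constant depending only on $Z$ and $\alpha$. So for large $k$ some $i$ has $D\cap Z_i\subseteq S_{i-1}$, and hence $D\cap S_i=C$.

Consequently $D=D'\oplus_CD''$, where $D'=D\cap W_i\supseteq S_0$ and $D''\supseteq S_{2k}$. Since $S_0$ and $S_{2k}$ are closed,
$$\delta(D)=\delta(D')+\delta(D'')-\delta(C)\ge\delta(S_0\cup S_{2k}),$$
with equality only if $D=S_0\cup S_{2k}$. Proposition 3.1(iii) forces equality, proving the claim.

Let $f\in\mathcal H_X$ be orthogonal to $\mathcal H_C$, and let $f_0,f_{2k}$ be its copies on $S_0,S_{2k}$. The claim and (3) give $\langle f_0,f_{2k}\rangle=0$. On the other hand, we may apply (3) to $W_{i-1}\oplus_{S_{i-1}}Z_i$ for $i=2k,\dots,1$ in turn. This gives
$$\langle f_0,f_{2k}\rangle=\langle f,(P_XP_YP_X)^kf\rangle.$$
The operator $P_XP_YP_X$ is positive semidefinite, so it annihilates $f$. Therefore $P_Yf=0$.

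For general $f\in\mathcal H_X$, apply this to $f-P_Cf$ to get $P_Yf=P_Cf$. The lemma follows. ∎

## 5. Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Consider families of distributions on admissible labelings, indexed by the graphs in $\mathcal K_\alpha$ with at most $d$ vertices. Call such a family a *$d$-approximate law* if it respects isomorphisms and satisfies each restriction condition to within $1/d$.

Any subsequential limit of $d$-approximate laws, as $d\to\infty$, is a law. So for large enough $d$, every $d$-approximate law is within $\varepsilon$ of some law on $\mathcal F$. By Proposition 3.2, w.h.p. $(\bar\nu_B)$ is a $d$-approximate law for every solution $\nu$ of level $d$. ∎

The only property of $G$ used here is Proposition 3.2 for graphs with at most $d$ vertices. It can be checked by counting.

*Proof of Lemma 2.2.* Closedness now refers to $\delta_\beta$. Assume the conclusion of Proposition 3.3, and put $L=n^\xi$ and $d=\eta L/2$.

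For $|S|\le d$, minimize $\delta_\beta$ over the supersets of $S$ of size at most $L$. Every minimizer has size at most $|S|/\eta\le L/2$. So, as in Proposition 3.1, there is a largest minimizer $\overline S$. It belongs to $\mathcal K_\beta$ and is closed in each of its supersets of size at most $L$. If $S\subseteq T$, then $\overline S\cap\overline T$ is closed in $\overline S$ and contains $S$, so it equals $\overline S$. Hence $\overline S\le\overline T$.

Let $\nu_S$ be the restriction to $S$ of $\mu_{\overline S}$. By the preceding paragraph, this is a solution of level $d$.

To prove positivity, let $\mathcal H_X^\circ$ be the part of $\mathcal H_X$ orthogonal to $\mathcal H_Y$ for all closed $Y\subsetneq X$. Suppose $X\ne Y$ are closed in $B$, say with $X\not\subseteq Y$. Then $\mathcal H^\circ_X\perp\mathcal H_{X\cap Y}$, so Lemma 2.3 gives $\mathcal H^\circ_X\perp\mathcal H_Y$. By induction,
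$$\mathcal H_B=\bigoplus_{X\le B}\mathcal H_X^\circ,$$
and the sum is orthogonal.

Given $f_S$ as in (2), regard it as a vector of $\mathcal H_{\overline S}$ and write $f_S=\sum_{X\le\overline S}f_{S,X}$. Put $f_{S,X}=0$ for all other $X\subseteq V(G)$. The vector $f_{S,X}$ lies in a space $\mathcal H^\circ_X$ that depends only on the graph $G[X]$. Computing in $\mathcal H_{\overline{S\cup T}}$, we get
$$\mathsf E_{\nu_{S\cup T}}[f_Sf_T]=\sum_X\langle f_{S,X},f_{T,X}\rangle.$$
So the left side of (2) equals $\sum_X\|\sum_Sf_{S,X}\|^2\ge0$.

Finally, fix $F\in\mathcal K_\alpha$. A copy of $F$ on a set $S$ has distribution $\mu_F$ provided it is induced and $\overline S=S$. Otherwise $B=G[\overline S]$ has at most $v(F)/\eta$ vertices, $\delta_\beta(B)\le\delta_\beta(F)$, and $e(B)>e(F)$. It follows that $\delta_\alpha(B)<\delta_\alpha(F)$.

There are finitely many such $B$, and each has $o(n^{v(F)}p^{e(F)})$ copies in expectation. By Proposition 3.2, w.h.p. they account for an $o(1)$ fraction of the copies of $F$. Any $\zeta<\xi$ now works. ∎

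## 6. Proof of Lemma 2.4

Suppose $X,Y$ are closed, and an isomorphism $X\to Y$ fixing $X\cap Y$ pointwise carries $f$ to $f'$. Then $P_{X\cap Y}f=P_{X\cap Y}f'$. Since $\mathcal H_{X\cap Y}$ contains the constants, Lemma 2.3 gives
$$\mathsf E[ff']=\|P_{X\cap Y}f\|^2\ge(\mathsf Ef)^2.\tag{4}$$

**(a)** As $\alpha<1/m_2(H)$, we have $H\in\mathcal K_\alpha$ and every edge is closed in $H$. Let $k=e(H)$, and let $q$ be the probability that a given edge is missing. By (4), any two edges of $H$ are both missing with probability at least $q^2$. The number $N$ of missing edges satisfies $1\le N\le k$, so
$$0\le\mathsf E[(N-1)(k-N)]\le k(1-q)\big((k-1)q-1\big).$$
Thus $q\ge1/(k-1)$.

**(b)** We follow the inequality of Moon and Moser [20]. Since $\alpha<1/(r-1)$, every subset of $K_r$ is closed. Let $x_T$ indicate that all edges in $T$ are kept. Put $k_j=\mathsf Ex_T$ for $|T|=j$, and $c_j=(r-j)/(r-1)$.

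Fix $2\le j\le r-1$. Take a set $S$ of $j-1$ vertices and two further vertices $u,v$. Applying (4) to $x_{S+u}-c_jx_S$ and $x_{S+v}-c_jx_S$ gives
$$\mathsf E[x_{S+u}x_{S+v}]\ge2c_jk_j-c_j^2k_{j-1}.$$
For $|T|=j$ and $v\notin T$ we have, pointwise,
$$\sum_{u\in T}x_Tx_{T-u+v}\le x_T+(j-1)x_{T+v}.\tag{5}$$
Combining these and using $jc_j-1=(j-1)c_{j+1}$, we obtain
$$(j-1)(k_{j+1}-c_{j+1}k_j)\ge jc_j(k_j-c_jk_{j-1}).$$
Since $k_r=c_r=0$, downward induction gives $k_2\le c_2=1-1/(r-1)$.

**(c)** With $r=3$ and $k_2=1/2$, equality must hold almost surely in (5). So every closed triangle of $M$ keeps an even number of edges. Put $\chi_e=-1$ if $e$ is kept and $\chi_e=1$ otherwise. As $\alpha<1/3$, every subset of a graph of maximum degree at most 3 is closed in that graph.

Consider a closed $K_4$ minus an edge, with vertices $u,v,z,z'$ and missing edge $uv$. There
$$\chi_{uz}\chi_{zv}=\chi_{uz'}\chi_{z'v}.$$
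By Lemma 2.3, this random variable lies in $\mathcal H_{\{u,v\}}$. Thus each closed nonadjacent pair $u,v$ carries a variable $\psi_{uv}$ that equals $\chi_{uz}\chi_{zv}$ for every closed induced path $uzv$.

Suppose $\{u,v,t\}$ is closed and $vt$ is its only edge. Adjoining a common neighbor $z$ by (M1), we find
$$\psi_{uv}\chi_{vt}=\chi_{uz}\chi_{zv}\chi_{vt}=\chi_{uz}\chi_{zt}=\psi_{ut}.$$
In a closed pentagon $uyvts$, therefore,
$$\chi_{uy}\chi_{yv}\chi_{vt}=\psi_{ut}=\chi_{us}\chi_{st}.$$
So an even number of its five edges are kept. ∎

## 7. Proof of Lemma 2.5

Put $\gamma=1/\alpha$. If $A\le Z$ and $Y\supseteq A$ is any subgraph of $Z$ with a vertex outside $A$, then
$$e(Y)-e(A)<\gamma(v(Y)-v(A)).\tag{6}$$

Let $\mathcal S\subseteq\mathcal K_\alpha$ be the class of graphs in which any $v\ge3$ vertices span fewer than $\gamma(v-2)+1$ edges. Every edge of such a graph is closed.

It is enough to define consistent distributions on $\mathcal S$. Indeed, for $Z\in\mathcal K_\alpha$ let $Z'$ be the spanning subgraph formed by the edges that are closed in $Z$. Then $Z'\in\mathcal S$. If $A\le Z$, then $A'=Z'[A]$ and $A'\le Z'$. We may therefore use the distribution for $Z'$ and discard the other edges of $Z$.

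If $\gamma\le m_2(H)$, no graph in $\mathcal S$ contains $H$, so we can keep all of $Z'$. This is the first assertion of (a).

Suppose that each $Z\in\mathcal S$ is assigned a family of subgraphs, its *blocks*. Suppose also that each block $C$ carries a distribution $\sigma_C$ on its subgraphs, under which edges are pairwise independent and have probability $\rho\in(0,1)$. All of this should respect isomorphisms.

A nonempty family of blocks, none inside $A$, is *stuck over $A$* if each member has at least three edges lying in $A$ or in other members.

**Proposition 7.1.** *Assume that whenever $A\le Z\in\mathcal S$, the blocks of $A$ are the blocks of $Z$ inside $A$, and no family is stuck over $A$. Let $\lambda$ denote product measure with edge probability $\rho$. Then*
$$\mu_Z=\lambda_Z\prod_C\frac{d\sigma_C}{d\lambda_C}$$
*defines consistent distributions on $\mathcal S$.*

*Proof.* Among the blocks not inside $A$, some block has at most two edges in $A$ or in the others. Integrate out its remaining edges. By pairwise independence, its factor becomes 1. Repeating this shows that $\mu_Z$ restricts to $\mu_A$. The case $A=\emptyset$ shows that $\mu_Z$ has total mass 1. ∎

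The resulting law is $H$-free if each copy of $H$ lies in a block and each $\sigma_C$ is $H$-free. On a graph with no blocks, such as $K_2$ below, it is the product measure.

### Proof of (a)

The blocks are the copies of $H$. Let $k=e(H)$ and $q=1/(k-1)$. Under $\sigma_C$, delete all edges with probability $q^2$, and otherwise delete one uniformly random edge. One edge is then missing with probability $q$, and two given edges with probability $q^2$. It remains to exclude stuck families when $\gamma$ is slightly larger than $g=m_2(H)$.

Put $\phi(Y)=g\,v(Y)-e(Y)$, so that $\phi(H)=\phi(K_2)$. By strict balance there is a $\theta>0$ such that
$$\phi(J)\ge\phi(H)+\theta$$
for every subgraph $J\ne K_2,H$ of $H$ that has an edge. Strict balance also shows that $H$ has minimum degree at least 2. Put $\varepsilon=(\gamma-g)v(H)/\theta$, and take it small. We record three facts.

- Two blocks share at most one edge. Otherwise their union has $\phi\le\phi(K_2)-\theta$, which is impossible in $\mathcal S$ when $\varepsilon<1/2$.
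- A block not inside $A$ has at most one edge in $A$. This follows in the same way from (6).
- Any $v$ vertices span at most $2\gamma^2v$ blocks. To see this, repeatedly remove a vertex of degree less than $2\gamma$. Each block through it uses two of its edges, and no two blocks use the same pair.

Suppose $\mathcal C$ is stuck over $A$. We may assume that each member is linked to an edge of $A$ by a chain of members, consecutive ones sharing an edge. If not, pass to an unlinked component of $\mathcal C$ and replace $A$ by one of its edges.

Starting from $A$, add members one at a time until the current graph contains them all. Whenever possible, add an incomplete member with at least two edges already present; call this a *dense* step. Otherwise add a member with exactly one edge present; call this a *plain* step.

Say there are $a$ plain and $b$ dense steps. Plain steps do not increase $\phi$, and dense steps decrease it by at least $\theta$. So (6) gives
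$$b<\varepsilon(a+b).\tag{7}$$

Some members may be completed without being added. To count them, divide the process into rounds, each consisting of a plain step and the dense steps following it. At the start of a round, an incomplete member has at most one edge present. If it is completed during the round, all its vertices therefore lie in members added in that round. If it is not itself added, the round has some number $b'\ge1$ of dense steps, because blocks share at most one edge. The members added in the round then cover at most $2b'v(H)$ vertices. Hence at most $4\gamma^2v(H)b$ members are never added.

Each plain step introduces at least two edges that lie in other members, and those members are added later or never. Later plain steps account for at most $a$ of these $2a$ edges. Thus
$$a\le k\big(1+4\gamma^2v(H)\big)b.$$
For small $\varepsilon$ this contradicts (7). ∎

### Proofs of (b) and (c)

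Here $\gamma<3$, so in $Z\in\mathcal S$ any $v\ge3$ vertices span at most $3v-6$ edges. Call a set of $v\ge3$ vertices *tight* if equality holds, and take the maximal tight sets as blocks. Blocks are connected, and every triangle or $K_4$ lies in one. A block on $v$ vertices satisfies
$$(3-\gamma)(v-2)<1,\tag{8}$$
so blocks have bounded size.

Let $A\le Z$. A block with at least three vertices in $A$ lies inside $A$, since otherwise it would violate (6). So the blocks of $A$ are the blocks of $Z$ inside $A$.

We show that no family is stuck, first over $A=\emptyset$ and then in general. Suppose $\mathcal C$ is a minimal stuck family, with $c$ members. Let $Y$ be the union of $A$ and these members. Call an edge *shared* if it lies in at least two of these $c+1$ graphs, and put
$$s=e(A)+\sum_{C\in\mathcal C}e(C)-e(Y).$$
Then $2s$ is at least the sum, over the $c+1$ graphs, of their numbers of shared edges.

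Consider the tuples $(z_A,(z_C)_{C\in\mathcal C})$ of elements of the respective binary cycle spaces whose sum is zero. They form a vector space, of dimension $b$ say. Let $\kappa$ be the number of components of $Y$ minus that of $A$. Comparing the dimensions of the cycle spaces gives
$$v(Y)-v(A)\le\sum_Cv(C)-s-c+\kappa+b.$$
Since $3v(C)-e(C)=6$, it follows that
$$\Delta:=3(v(Y)-v(A))-(e(Y)-e(A))\le3(c+b+\kappa)-2s.\tag{9}$$

For a nonzero tuple, the members with $z_C\ne0$ form a stuck family. By minimality this family is all of $\mathcal C$. So each projection to $z_C$ is injective, and the shared edges of each member contain $b$ independent cycles. A connected graph with $3\le v$ and $e\le3v-6$ has cycle space of dimension at most $2e/3-1$. Hence, if $b\ge1$, each member has at least $3(b+1)/2$ shared edges. In any case each has at least three.

*Case $A=\emptyset$.* Here $c\ge2$, and $\kappa=1$ by minimality. If $b=0$, then (9) gives $\Delta\le3$. If $b\ge1$, it gives
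$$\Delta\le6-\tfrac32(c-2)(b-1)\le6.$$
So $V(Y)$ is tight, contradicting the maximality of the blocks.

*General $A$.* By the first case, every component of $Y$ meets $A$, so $\kappa\le0$. Also by the first case, $z_A\ne0$ in every nonzero tuple. So if $b\ge1$, then $A$ too has at least $3(b+1)/2$ shared edges. Now (9) gives $\Delta\le0$ if $b=0$, and
$$\Delta\le-\tfrac32(c-1)(b-1)\le0$$
if $b\ge1$. This contradicts (6).

Proposition 7.1 therefore applies, and we only have to choose $\sigma_C$.

For (c), take a uniformly random cut of $C$. The pentagon belongs to $\mathcal S$ and has no blocks, so all its edges are kept with probability $1/32$.

For $\alpha=3/8$, (8) shows that the blocks are triangles and copies of $K_4$. On a $K_4$ use the distribution from (a), with $\rho=4/5$. On a triangle use product measure.

For general $\alpha>1/3$, let $N\ge4$ bound the size of the blocks. We seek a permutation-invariant distribution on 3-colorable subgraphs of $K_N$ with pairwise independent edges of probability $\rho>2/3$. Its restrictions will serve as the $\sigma_C$.

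Three probabilities matter: those of an edge, of two adjacent edges, and of two disjoint edges. A uniform 3-coloring gives $(2/3,4/9,4/9)$, and puts positive weight on every complete multipartite graph with at most three parts.

Record the numbers of edges, adjacent pairs and disjoint pairs in four such graphs.

- The empty graph gives $(0,0,0)$.
- The star $K_{1,N-1}$ gives $(N-1,\binom{N-1}2,0)$.
- The vectors for $K_{1,1,N-2}$ and $K_{2,N-2}$ differ by $(1,2(N-2),0)$, and have nonzero third coordinate.

These four vectors are affinely independent. A small change in their weights therefore produces $(\rho,\rho^2,\rho^2)$ with $\rho>2/3$. ∎

### Proof of (d)

Here $\gamma=r/1.9$, and we work directly with $Z\in\mathcal K_\alpha$. Call two copies of $K_r$ *close* if they share at least $r/2$ vertices. A *cluster* is a class of the equivalence relation this generates. Its *support* is the union of its cliques.

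Put $\phi=\gamma v-e$, which is positive on nonempty sets. Then $\phi(K_r)\le0.027r^2$. Adding to a set a copy of $K_r$ with $j\le r/2$ new vertices changes $\phi$ by at most
$$j\big(\gamma-r+(j+1)/2\big)\le-0.22jr.$$
So every support has at most $1.13r$ vertices. Moreover, if $A\le Z$, then each cluster of $Z$ either is a cluster of $A$ or has no clique inside $A$.

We claim that any nonempty family of clusters of the second kind has a member whose support has fewer than $0.7r$ vertices in $A$ or in the other supports. Suppose not, and let $Y$ be the union of $A$ and the supports. Call a vertex of $Y\setminus A$ *private* if it lies in just one support.

An edge from a private to a nonprivate vertex gives weight $0.6$ to the former and $0.4$ to the latter. Every other edge gives $1/2$ to each end. A nonprivate vertex outside $A$ lies in two cliques that are not close, so it receives at least
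$$0.4(1.5r-1)>\gamma.$$
A private vertex lies in a clique with at least $0.57r$ nonprivate vertices, so it receives at least
$$(r-1)/2+0.057r>\gamma.$$
This contradicts (6) and proves the claim.

Now color the vertices independently and uniformly from $\{1,\dots,r\}$. Group the colors into $\lfloor r/2\rfloor$ pairs, leaving one over if $r$ is odd. A paired color is described by its pair and one bit. We retain the distribution of the pairs, and reweight the bits as follows.

Let $U$ be the support of a cluster. If some pair occurs fewer than twice on $U$, then a color is missing from $U$, and we do nothing. Otherwise let $m$ pairs occur exactly twice, on a set $U^\circ$ of $2m$ vertices. Since $|U|\le1.13r$, we have $2m\ge0.74r-3\ge0.7r$. Multiply the measure by twice the indicator that the bits on $U^\circ$ sum to $m+1$ modulo 2. This forces one of the $m$ pairs to have equal bits, so again a color is missing from $U$.

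By the claim, the factors of the clusters not in $A$ can be integrated out one at a time, as in Proposition 7.1. We thus have consistent random colorings in which no $K_r$ receives all $r$ colors. Keep the edges whose ends have different colors. This is a $K_r$-free law with edge density $1-1/r$. ∎

## 8. Remarks

**What remains.** We have not determined $\alpha(K_r)$ for $r\ge5$, and Theorem 1.1 leaves a gap at the jumps of $\mathrm{val}$. The lower bounds are unconditional, but they concern the sum-of-squares hierarchy and not arbitrary algorithms.

**Hypergraphs.** Sections 3–5 use only submodularity, gluing, and first and second moments. They carry over, with notational changes, to random $k$-uniform hypergraphs.

**Homology.** The first $\mathbf Z_2$-homology of the clique complex of $G$ vanishes from about $p=n^{-1/2}$ [8], while simple connectivity arrives only near $n^{-1/3}$ [7]. Theorem 1.4 reflects this difference. Its solution meets every triangle evenly, yet looks like a uniformly random edge set on a typical pentagon. Between the two exponents, Mantel's Theorem can be verified by counting, but the stability theorem used in [9] has no sum-of-squares proof of low degree.
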